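\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\dt}{\Delta t}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{An order barrier and sharp time step restrictions for\\ multistep Lagrange--Galerkin methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when the classical multistep Lagrange--Galerkin methods for convection-diffusion equations are stable with constants independent of the viscosity $\nu$. Characteristics and integrals are assumed to be exact. First, we show that a method is stable for all time steps and all $\nu\ge0$ if and only if its backward difference formula is $A$-stable, so that the order of such a method is at most two. For every other formula and every polynomial degree $k$, the method diverges for a constant velocity and an analytic initial datum. Second, for BDF-$q$, $3\le q\le6$, we prove stability and $\nu$-independent error bounds of order $(\dt)^q+\min\{h^k,h^{k+1}/\dt\}$ under the condition $\min\{1,\sigma\}^{q+1}\lesssim\nu\dt/h^2+\dt$, where $\sigma$ is the Courant number. Examples show that this condition is sharp, both for small and for large Courant numbers. For pure transport it reads $\dt\lesssim h^{1+1/q}$.
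\end{abstract}

\section{Introduction}

Lagrange--Galerkin methods \cite{DR,Pir} approximate the material derivative by a difference quotient along characteristics and then apply the Galerkin method on a fixed mesh. Their main attraction in convection-dominated problems is that they are expected to need no CFL condition. For the backward Euler method this expectation is justified. With exact integration, the scheme is stable for every time step and every viscosity, and error bounds that are uniform in the viscosity are available, see \cite{BK} and also \cite{TU}. The known instabilities of this scheme are caused by quadrature \cite{MPS}.

Higher order in time is usually obtained with backward differentiation formulas (BDF) \cite{ER,BMMR,CCB}, and here the theory is less complete. In their analysis of a two-step scheme, Futai, Kolbe, Notsu, and Suzuki \cite{FKNS} point out that they know of no viscosity-independent error estimate for multistep Lagrange--Galerkin methods. For BDF-$q$ with $q\ge3$ there is a further obstacle. Energy estimates for these formulas use earlier approximations as test functions, and once they have been transported by the flow, these approximations no longer belong to the finite element space. Ma, Zhang, and Zheng \cite{MZZ} overcome this obstacle for BDF-4 with a modified Ritz projection, for unit viscosity and $h=O(\dt)$. Bermejo and Colera \cite{BC} consider $q\le5$ with Neumann boundary conditions and state bounds of order $(\dt)^q+\min\{h^k,h^{k+1}/\dt\}$ with constants that are uniform in the viscosity. On the other hand, for a related semi-Lagrangian scheme with a conservative correction, a numerical Fourier analysis in \cite{BCRY} finds BDF-3 to be unstable.

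The present paper answers two questions: do the Lagrange--Galerkin schemes of order three and higher inherit the unconditional stability of the first order scheme, and if not, which restriction do they need?

The answer to the first question is negative. The method is stable for all time steps and viscosities if and only if the formula is $A$-stable (Theorems~\ref{thm:stab} and~\ref{thm:barrier}). Hence Dahlquist's second barrier applies, although the formula is applied only to a self-adjoint operator. The counterexample works for every formula that is not $A$-stable, in every dimension, and for every polynomial degree. Its velocity is constant, so that it also applies to variants that differ only in the approximation of the characteristics or in Jacobian weights. In particular, at least for periodic problems, bounds of the form stated in \cite{BC} cannot hold for $q\ge3$ unless $\nu$, $h$, and $\dt$ are coupled.

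For the second question, let $B$ be a bound of the velocity, and define the Courant number and the diffusion number by
\begin{equation}\label{eq:numbers}
\sigma=\frac{B\dt}{h},\qquad z=\frac{\nu\dt}{h^2}.
\end{equation}
For BDF-$q$, $3\le q\le6$, we prove stability and error bounds with constants independent of $\nu$ if
\begin{equation}\label{eq:cond}
\min\{1,\sigma\}^{q+1}\le\max\{c_0z,\;C_0\dt\},
\end{equation}
where $c_0$ is a sufficiently small constant and $C_0$ is arbitrary (Theorems~\ref{thm:stab} and~\ref{thm:error}). Theorems~\ref{thm:barrier} and~\ref{thm:small} show that \eqref{eq:cond} cannot be weakened, apart from the constants.

The stability proofs use $G$-stability \cite{D78} and multipliers \cite{NO,ACYZ}. For small Courant numbers we also use a device of Garc\'{\i}a-Archilla, John, and Novo \cite{GJN}: first differences are estimated separately, and the multiplier is then written as the current value plus first differences. The exponent $q+1$ is obtained by applying this device in a frame that moves with the semidiscrete Galerkin flow, together with the observation that the transport of finite element functions depends polynomially on small displacements. The analysis is restricted to periodic boundary conditions, divergence-free velocities, quasi-uniform meshes, and constant time steps.

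The paper is organized as follows. Section~\ref{sec:not} fixes the notations and Section~\ref{sec:bdf} introduces the methods. Section~\ref{sec:prel} collects properties of transported finite element functions. Stability and error bounds are proved in Section~\ref{sec:suff}, and the instability results in Section~\ref{sec:nec}. A geometric lemma is proved in the appendix.

\section{Notations, the convection-diffusion equation, and the flow}\label{sec:not}

Let $\Omega=\R^d/\Z^d$, $d\ge1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, and $|\cdot|_m$ for the seminorm of $H^m(\Omega)$. The problem is
\begin{equation}\label{eq:pde}
u_t+b\cdot\nabla u-\nu\Delta u=f\quad\text{in }(0,T)\times\Omega,\qquad u(0)=u_0,
\end{equation}
with $\nu\ge0$. The velocity $b$ is Lipschitz continuous on $\R\times\Omega$, and for constants $B>0$ and $L\ge0$ it satisfies
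\begin{equation}\label{eq:b}
\nabla\cdot b=0,\qquad|b|\le B,\qquad|\nabla b|\le L,\qquad|b_t|\le BL.
\end{equation}

Let $t_n=n\dt$, and let $X(s;t,x)$ be the position at time $s$ of the particle that is at $x$ at time $t$. For $t\ge0$ we define
\[
T_n(t)v=v\big(X(t_n-t;t_n,\cdot)\big),\qquad S_{n,j}=T_n(j\dt).
\]
Then $S_{n,j}=S_{n,1}S_{n-1,j-1}$. Since the flow preserves volume, $T_n(t)$ is unitary on $L^2(\Omega)$, and
\begin{equation}\label{eq:flow}
\|\nabla T_n(t)v\|\le\ee^{Lt}\|\nabla v\|,\qquad\|T_n(t)v-v\|\le Bt\|\nabla v\|,\qquad v\in H^1(\Omega).
\end{equation}

Let $\mathcal T_h$, $h\le1$, be a periodic conforming simplicial mesh. Each simplex is assumed to have diameter at most $C_{\mathcal T}h$ and to contain a ball of radius $h/C_{\mathcal T}$. By $V_h$ we denote the space of continuous piecewise polynomials of degree at most $k\ge1$, and by $P_h$ the $L^2(\Omega)$ projection onto $V_h$. We use the local inverse inequalities, which imply $h\|\nabla v\|\le C\|v\|$ on $V_h$, and a quasi-interpolant $I_h$ with
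\begin{equation}\label{eq:interp}
\|v-I_hv\|+h\|\nabla(v-I_hv)\|\le Ch^m|v|_m,\qquad1\le m\le k+1,
\end{equation}
see \cite{BS}. The letters $C$ and $c$ stand for positive constants that depend only on $d$, $k$, $C_{\mathcal T}$, and the difference formula. They never depend on $\nu$, $h$, $\dt$, $B$, $L$, or $T$.

\section{Backward difference formulas and the method}\label{sec:bdf}

By a backward difference formula we mean a real polynomial $\delta(\zeta)=\sum_{j=0}^q\delta_j\zeta^j$ of the form
\[
\delta(\zeta)=(1-\zeta)\gamma(\zeta),\qquad\gamma(\zeta)=\sum_{j=0}^{q-1}\gamma_j\zeta^j,\qquad\gamma(1)=1,\qquad\gamma(\zeta)\ne0\ \text{ for }|\zeta|\le1.
\]
These conditions express consistency and strong zero-stability, and they imply $\delta_0>0$. The formula is $A$-stable if $\re\delta\ge0$ on the unit circle, and in this case its order is at most two \cite{D63}. BDF-$q$, $q\le6$, is the formula $\delta(\zeta)=\sum_{l=1}^q(1-\zeta)^l/l$. It is $A$-stable only for $q\le2$, and it satisfies
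\begin{equation}\label{eq:order}
\delta(\ee^x)=-x+\frac{(-1)^q}{q+1}x^{q+1}+O(x^{q+2}).
\end{equation}

Given $u_h^0,\dots,u_h^{q-1}\in V_h$, the Lagrange--Galerkin method determines $u_h^n\in V_h$, $n\ge q$, by
\begin{equation}\label{eq:lg}
\sum_{j=0}^q\delta_j\big(S_{n,j}u_h^{n-j},v\big)+\nu\dt\,(\nabla u_h^n,\nabla v)=\dt\,(f^n,v)\qquad\forall\,v\in V_h,
\end{equation}
where $f^n=f(t_n)$. With the Hilbert norm $\tn v^2=\delta_0\|v\|^2+\nu\dt\|\nabla v\|^2$, the choice $v=u_h^n$ gives
\begin{equation}\label{eq:crude}
\tn{u_h^n}\le C\Big(\sum_{j=1}^q\|u_h^{n-j}\|+\dt\|f^n\|\Big).
\end{equation}

For a positive semidefinite matrix $G=(g_{ij})\in\R^{r\times r}$ and elements $v^i$ of a real inner product space, we write $|v^1,\dots,v^r|_G^2=\sum_{i,j}g_{ij}(v^i,v^j)$. The following result is due to Dahlquist \cite{D78}, see also \cite[Section V.6]{HW}.

\begin{lemma}[$G$-stability]\label{lem:G}
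Let $\alpha(\zeta)=\sum\alpha_j\zeta^j$ and $\mu(\zeta)=\sum\mu_j\zeta^j$ be real polynomials without a common divisor, let $r\ge1$ be the larger of their degrees, and let $\re(\alpha/\mu)>0$ for $|\zeta|<1$. Then there is a symmetric positive definite matrix $G\in\R^{r\times r}$ such that
\[
\Big(\sum_{j=0}^r\alpha_jv^j,\sum_{j=0}^r\mu_jv^j\Big)\ge|v^0,\dots,v^{r-1}|_G^2-|v^1,\dots,v^r|_G^2.
\]
\end{lemma}

\begin{lemma}[Multipliers]\label{lem:mult}
For BDF-$q$, $3\le q\le6$, there are numbers $\mu_0,\dots,\mu_q$ with $\sum_j\mu_j>0$, a positive definite matrix $G$, and a positive semidefinite matrix $G'$ such that
\begin{align}
\Big(\sum_{j=0}^q\delta_jv^j,\sum_{j=0}^q\mu_jv^j\Big)&\ge|v^0,\dots,v^{q-1}|_G^2-|v^1,\dots,v^q|_G^2,\label{eq:G1}\\
\Big(v^0,\sum_{j=0}^q\mu_jv^j\Big)&\ge\frac1{32}\|v^0\|^2+|v^0,\dots,v^{q-1}|_{G'}^2-|v^1,\dots,v^q|_{G'}^2.\label{eq:G2}
\end{align}
\end{lemma}

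\begin{proof}
The pair $(\delta,\mu)$ satisfies the assumptions of Lemma~\ref{lem:G} with $\mu=1-\eta_q\zeta$ and some $\eta_q\in(0,0.82)$ if $q\le5$ \cite{NO}, and with $\mu=1-\frac{13}9\zeta+\frac{25}{36}\zeta^2-\frac19\zeta^3$ if $q=6$ \cite[Proposition 2.1]{ACYZ}. This gives \eqref{eq:G1}. In all cases $\re\mu>1/32$ on the unit circle, and hence in the disc. For $q=6$ this is shown in the proof of the cited proposition. Lemma~\ref{lem:G} for the pair $(\mu-\frac1{32},1)$ gives \eqref{eq:G2}, after the matrix has been padded with zeros.
\end{proof}

\section{Stability analysis. Preliminary results}\label{sec:prel}

In this section $L\dt\le1$. We denote by $\omega_K$ the union of the simplices within distance $Ch$ of $K\in\mathcal T_h$, for a suitable $C$. These sets have bounded overlap.

\begin{lemma}[Transport of gradients]\label{lem:grad}
If $\sigma\le1$, then for $v\in V_h$ and $j\le q$
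\[
\|\nabla(S_{n,j}v-v)\|\le C\big(\sigma^{1/2}+L\dt\big)\|\nabla v\|.
\]
\end{lemma}

\begin{proof}
Let $X=X(t_{n-j};t_n,\cdot)$. Its Jacobian matrix differs from the identity by at most $CL\dt$, so it suffices to bound $(\nabla v)\circ X-\nabla v$. We have $|X(x)-x|\le q\sigma h$. At points of $K$ whose distance from $\partial K$ exceeds $q\sigma h$, the inverse inequality bounds the difference by $C\sigma\|\nabla v\|_{L^\infty(K)}$. The rest of $K$ has measure at most $C\sigma h^d$, and there the difference is at most $2\|\nabla v\|_{L^\infty(\omega_K)}$. Squaring, summing over $K$, and using $h^d\|\nabla v\|^2_{L^\infty(\omega_K)}\le C\|\nabla v\|^2_{L^2(\omega_K)}$ finishes the proof.
\end{proof}

Finite element functions have only one square integrable derivative. Nevertheless, their inner products with their translates are smooth functions of the displacement along each ray. The next lemma is proved in the appendix.

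\begin{lemma}[Polynomial dependence on the displacement]\label{lem:poly}
There is $c_*\in(0,1]$ such that, for all $K\in\mathcal T_h$, $v,w\in V_h$, and $e\in\R^d$ with $|e|\le B$, the function $t\mapsto\int_Kv(x-te)w(x)\,dx$ is a polynomial of degree at most $2k+d$ on $[0,t_*]$, where $t_*=c_*h/B$.
\end{lemma}

We define $D_n:V_h\to V_h$ by $D_nv=\dt\,P_h(b(t_n)\cdot\nabla v)$. By \eqref{eq:b}, this operator is skew-adjoint, and
\begin{equation}\label{eq:D}
\|D_nv\|\le\sigma h\|\nabla v\|,\qquad\|D_n\|\le C\sigma,\qquad\|D_n-D_{n-1}\|\le C\sigma L\dt.
\end{equation}
Operator norms and adjoints always refer to $V_h$ with the $L^2(\Omega)$ inner product.

\begin{lemma}[Expansion for small Courant numbers]\label{lem:exp}
Let $q\sigma\le c_*$. For each $n$ there are operators $M_0=I,M_1,\dots,M_{2k+d}$ on $V_h$ such that
\begin{equation}\label{eq:M1}
\Big\|P_hS_{n,j}-\sum_mj^mM_m\Big\|\le CL\dt\quad(0\le j\le q),\qquad\|M_1+D_n\|\le CL\dt,
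\end{equation}
and, for $m\ge1$ and $v\in V_h$,
\begin{align}
\|M_mv\|+\|M_m^*v\|&\le C\big(\sigma^mh\|\nabla v\|+L\dt\|v\|\big),\label{eq:M2}\\
|(M_mv,v)|&\le C\big(\sigma^mh^2\|\nabla v\|^2+L\dt\|v\|^2\big).\label{eq:M3}
\end{align}
\end{lemma}

\begin{proof}
Let $b_K$ be the value of $b(t_n)$ at the barycenter of $K$, and define $M(t):V_h\to V_h$ by
\[
(M(t)v,w)=\sum_K\int_Kv(x-tb_K)w(x)\,dx.
\]
By Lemma~\ref{lem:poly}, we can write $M(t)=\sum_m(t/\dt)^mM_m$ on $[0,t_*]$, and this interval contains $q\dt$.

For $x\in K$ and $t\le t_*$, \eqref{eq:b} gives $|X(t_n-t;t_n,x)-(x-tb_K)|\le CLth$. The inverse inequalities on $\omega_K$ then yield $\|M(t)-P_hT_n(t)\|\le CLt$, which contains the first bound in \eqref{eq:M1}. The second one follows from $(M_1v,w)=-\dt\sum_K\int_K(b_K\cdot\nabla v)w\,dx$ and $|b(t_n)-b_K|\le CLh$ on $K$.

Since $T_n(t)$ is unitary, we have $\|T_n(t)^{-1}v-v\|=\|T_n(t)v-v\|$ and $(T_n(t)v-v,v)=-\frac12\|T_n(t)v-v\|^2$. With \eqref{eq:flow} we obtain on $[0,t_*]$
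\begin{align*}
\|(M(t)-I)v\|+\|(M(t)-I)^*v\|&\le C\big(h\|\nabla v\|+Lt_*\|v\|\big),\\
|((M(t)-I)v,v)|&\le C\big(h^2\|\nabla v\|^2+Lt_*\|v\|^2\big).
\end{align*}
The coefficients of a polynomial of bounded degree in $t/t_*$ are bounded by $C$ times its maximum on $[0,t_*]$. Thus the same bounds hold for $(t_*/\dt)^mM_m$. Since $\dt/t_*=\sigma/c_*\le1$, this proves \eqref{eq:M2} and \eqref{eq:M3}.
\end{proof}

\section{Stability analysis. Sufficient conditions}\label{sec:suff}

\subsection{The stability bound}

\begin{theorem}[Stability]\label{thm:stab}
Consider, for the solution of \eqref{eq:lg} and $n\ge q$, the bound
\begin{equation}\label{eq:stab}
\|u_h^n\|^2+\nu\dt\sum_{m=q}^n\|\nabla u_h^m\|^2\le C\ee^{C(Lt_n+\kappa n)}\Big(\sum_{j=0}^{q-1}\|u_h^j\|+\dt\sum_{m=q}^n\|f^m\|\Big)^2.
\end{equation}
\begin{enumerate}
\item[(a)] If the formula is $A$-stable, then \eqref{eq:stab} holds without the exponential factor for all $h$, $\dt$, and $\nu\ge0$.
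\item[(b)] For BDF-$q$, $3\le q\le6$, there is $c_0>0$ such that \eqref{eq:stab} holds whenever $L\dt\le c_0$, with
\[
\kappa=\begin{cases}0&\text{if }\Theta\le c_0z,\\\Theta&\text{otherwise,}\end{cases}\qquad\Theta=\min\{1,\sigma\}^{q+1}.
\]
\end{enumerate}
\end{theorem}

Part (b) rests on two propositions. Both concern BDF-$q$, $3\le q\le6$, with $f=0$, and in their proofs we drop the subscript $h$ of $u_h^n$.

\begin{proposition}[Sufficiently large viscosity]\label{prop:visc}
There is $c_1\in(0,1)$ such that, if $\min\{1,\sigma\}^2\le c_1z$ and $L\dt\le c_1$, then for all $J\ge q$
\[
\|u_h^J\|^2+\nu\dt\sum_{n=q}^J\|\nabla u_h^n\|^2\le C\sum_{j=0}^{q-1}\tn{u_h^j}^2.
\]
\end{proposition}

\begin{proof}
{\em The residual.} Set $u^{n,j}=S_{n,j}u^{n-j}$ and $Y_n^2=\nu\dt\sum_{j=0}^q\|\nabla u^{n-j}\|^2$, and define
\[
r_n(v)=\sum_{j=0}^q\delta_j(u^{n,j},v)+\nu\dt(\nabla u^n,\nabla v),\qquad v\in H^1(\Omega).
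\]
Let $g=-\sum_{j\ge1}\delta_ju^{n,j}$, and let $\hat u$ solve $\delta_0\hat u-\nu\dt\Delta\hat u=g$. Then $r_n(v)$ is the inner product of $u^n-\hat u$ and $v$ that belongs to $\tn\cdot$. Since $r_n$ vanishes on $V_h$, the function $u^n$ is the orthogonal projection of $\hat u$ onto $V_h$. Writing $\dist$ for the distance to $V_h$ in the norm $\tn\cdot$, we get
\begin{equation}\label{eq:res}
|r_n(v)|\le\dist(\hat u)\dist(v).
\end{equation}
Fourier series give
\begin{equation}\label{eq:uhat}
(\nu\dt)^{1/2}|\hat u|_2\le C\|\nabla g\|,\qquad\tn{\hat u-g/\delta_0}\le C(\nu\dt)^{1/2}\|\nabla g\|\le CY_n.
\end{equation}

{\em Estimate of the residual.} We claim that
\begin{equation}\label{eq:ressmall}
|r_n(u^{n,j})|\le Cc_1^{1/8}Y_n^2,\qquad0\le j\le q.
\end{equation}
Suppose first that $z\ge c_1^{-1/2}$. Then $h\le(\nu\dt)^{1/2}$, and \eqref{eq:interp} and \eqref{eq:uhat} yield
\[
\dist(u^{n,j})\le CY_n,\qquad\dist(\hat u)\le C(\nu\dt)^{1/2}h|\hat u|_2\le Ch\|\nabla g\|\le Cz^{-1/2}Y_n.
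\]
If $z<c_1^{-1/2}$, the assumption implies $\sigma\le c_1^{1/4}$ and $\sigma z^{-1/2}\le c_1^{1/2}$. By \eqref{eq:flow} and Lemma~\ref{lem:grad},
\[
\dist(u^{n,j})\le\tn{u^{n,j}-u^{n-j}}\le C\big(\sigma z^{-1/2}+\sigma^{1/2}+L\dt\big)Y_n\le Cc_1^{1/8}Y_n.
\]
This also bounds $\dist(g)$, so that $\dist(\hat u)\le CY_n$ by \eqref{eq:uhat}. In both cases \eqref{eq:ressmall} follows from \eqref{eq:res}.

{\em Application of the multiplier.} Let
\[
\mathcal E_n=|u^{n,0},\dots,u^{n,q-1}|_G^2+\nu\dt\,|\nabla u^{n,0},\dots,\nabla u^{n,q-1}|_{G'}^2.
\]
We have $u^{n,j}=S_{n,1}u^{n-1,j-1}$, the operator $S_{n,1}$ is unitary, and the quadratic form of $G'$ is a sum of squares. Hence \eqref{eq:flow} shows that
\[
|u^{n,1},\dots,u^{n,q}|_G^2+\nu\dt\,|\nabla u^{n,1},\dots,\nabla u^{n,q}|_{G'}^2\le\mathcal E_{n-1}+CL\dt\,Y_n^2.
\]
We bound $r_n(\sum_j\mu_ju^{n,j})$ from below by Lemma~\ref{lem:mult} and from above by \eqref{eq:ressmall}. This gives
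\[
\mathcal E_n-\mathcal E_{n-1}+\frac{\nu\dt}{32}\|\nabla u^n\|^2\le Cc_1^{1/8}Y_n^2.
\]
After summation over $n$, and for small $c_1$, all terms on the right-hand side are absorbed except those of the starting values. Since $G$ is positive definite, the assertion follows.
\end{proof}

\begin{proposition}[Small Courant numbers]\label{prop:small}
There is $c_2\in(0,1)$ with the following property. Let $\sigma$, $z$, and $L\dt$ be at most $c_2$. Set $\kappa=0$ if $\sigma^{q+1}\le c_2z$, and $\kappa=\sigma^{q+1}$ otherwise. Then for all $J\ge q$
\[
\|u_h^J\|^2+\nu\dt\sum_{n=q}^J\|\nabla u_h^n\|^2\le C\ee^{C(L\dt+\kappa)J}\sum_{j=0}^{q-1}\|u_h^j\|^2.
\]
\end{proposition}

\begin{proof}
{\em Change of frame.} The operators $Q_0=I$ and $Q_n=\ee^{-D_n}Q_{n-1}$ are orthogonal on $V_h$. We introduce
\[
\bar u^n=Q_n^{-1}u^n,\qquad w^n=\bar u^n-\bar u^{n-1},\qquad\beta_n^2=\sum_{j=0}^{q-1}\|w^{n-j}\|^2,\qquad U_n^2=\sum_{j=0}^q\|u^{n-j}\|^2,
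\]
with $w^0=0$. Note that $\|\bar u^{n-j}-\bar u^n\|\le C\beta_n$ for $j\le q$.

Fix $n\ge q$, write $D=D_n$, and let $F(j)=\sum_mj^mM_m\ee^{jD}$, with the operators of Lemma~\ref{lem:exp}. By \eqref{eq:D}, we have $\|Q_{n-j}Q_n^{-1}-\ee^{jD}\|\le CL\dt$. Together with \eqref{eq:M1}, this yields
\[
\big\|P_hS_{n,j}u^{n-j}-F(j)Q_n\bar u^{n-j}\big\|\le CL\dt\,\|u^{n-j}\|.
\]
Let $A_h$ be the discrete Laplacian, $(A_hv,w)=(\nabla v,\nabla w)$ on $V_h$, and let $E=\sum_j\delta_jF(j)$. Since $\sum_j\delta_j=0$, the scheme can be written as
\begin{equation}\label{eq:frame}
Q_n\sum_{j=0}^q\delta_j\bar u^{n-j}+\nu\dt A_hu^n=R^n,
\end{equation}
where
\[
R^n=-Eu^n-\sum_{j=1}^q\delta_j(F(j)-I)Q_n(\bar u^{n-j}-\bar u^n)+\tilde R^n,\qquad\|\tilde R^n\|\le CL\dt\,U_n.
\]

{\em Estimate of the remainder.} From \eqref{eq:D} and \eqref{eq:M2} we obtain
\begin{equation}\label{eq:F}
\|(F(j)-I)v\|+\|(F(j)-I)^*v\|\le C\big(\sigma h\|\nabla v\|+L\dt\|v\|\big).
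\end{equation}
By \eqref{eq:order}, the moment $\sum_j\delta_jj^r$ equals $-1$ for $r=1$ and vanishes for $r=0,2,\dots,q$. Expanding the exponential therefore gives
\[
E=-(M_1+D)+\sum_{m+l\ge q+1}\frac1{l!}\Big(\sum_j\delta_jj^{m+l}\Big)M_mD^l.
\]
The first term has norm at most $CL\dt$. The terms with $l=0$ are bounded in \eqref{eq:M2} and \eqref{eq:M3}. For $l\ge1$ we use $\|D^lv\|\le(C\sigma)^lh\|\nabla v\|$ and $\|M_m\|\le C(\sigma^m+L\dt)$. In the quadratic form we write $(M_mD^lv,v)=(D^lv,M_m^*v)$ if $m\ge1$, and $(D^lv,v)=-(D^{l-1}v,Dv)$ if $m=0$, in which case $l\ge2$. The series in $l$ converges because of the factor $1/l!$, and we arrive at
\[
\|Ev\|\le C\big(\sigma^{q+1}h\|\nabla v\|+L\dt\|v\|\big),\qquad|(Ev,v)|\le C\big(\sigma^{q+1}h^2\|\nabla v\|^2+L\dt\|v\|^2\big).
\]
Combining these bounds with \eqref{eq:F} and $\beta_n\le CU_n$ yields
\begin{align}
\|R^n\|&\le C\big(\sigma^{q+1}h\|\nabla u^n\|+\sigma\beta_n+L\dt\,U_n\big),\label{eq:R1}\\
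|(R^n,u^n)|&\le C\big(\sigma^{q+1}h^2\|\nabla u^n\|^2+\sigma\beta_nh\|\nabla u^n\|+L\dt\,U_n^2\big).\label{eq:R2}
\end{align}

{\em Estimate of the first differences.} Equation \eqref{eq:frame} is the recursion
\[
\sum_{j=0}^{q-1}\gamma_jw^{n-j}=Q_n^{-1}(R^n-\nu\dt A_hu^n).
\]
Since $\gamma$ has no zero in the closed unit disc, the homogeneous recursion is a contraction, with a factor $\rho_0<1$, in the norm $\tilde\beta_n=|w^n,\dots,w^{n-q+1}|_{\tilde G}$ for a suitable positive definite matrix $\tilde G$. This norm is equivalent to $\beta_n$. Using \eqref{eq:R1} and $\nu\dt\|A_hv\|\le Czh\|\nabla v\|$, we get
\[
\tilde\beta_n\le\rho_0\tilde\beta_{n-1}+C\sigma\tilde\beta_n+C\xi_n,\qquad\xi_n=(\sigma^{q+1}+z)h\|\nabla u^n\|+L\dt\,U_n.
\]
Let $\mathcal I^2=\sum_{j<q}\|u^j\|^2$. For small $c_2$ there is then a constant $\rho<1$ such that
\begin{equation}\label{eq:beta}
\beta_n\le C\rho^{n-q}\mathcal I+C\sum_{m=q}^n\rho^{n-m}\xi_m.
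\end{equation}
We abbreviate
\[
H_J^2=h^2\sum_{n=q}^J\|\nabla u^n\|^2,\qquad Z_J^2=\sum_{n=0}^J\|u^n\|^2,\qquad m_J=\max_{n\le J}\|u^n\|.
\]
Then $H_J\le CZ_J$ and $h\|\nabla u^n\|\le Cm_J$. Young's convolution inequality, applied to \eqref{eq:beta}, gives
\begin{align}
\sum_{n=q}^J\beta_n^2&\le C\big(\mathcal I^2+(\sigma^{q+1}+z)^2H_J^2+L\dt\,Z_J^2\big),\label{eq:sum1}\\
\sigma\sum_{n=q}^J\beta_nh\|\nabla u^n\|&\le C\big(\mathcal I\,m_J+\sigma(\sigma^{q+1}+z)H_J^2+L\dt\,Z_J^2\big).\label{eq:sum2}
\end{align}

{\em Energy estimate.} As in \cite[Section 6]{GJN}, we split the multiplier into the current value and first differences. Both $\sum_j\mu_j\bar u^{n-j}-\mu(1)\bar u^n$ and $\sum_j\delta_j\bar u^{n-j}$ have norm at most $C\beta_n$. Therefore \eqref{eq:G1} implies
\[
\mu(1)\Big(\sum_j\delta_j\bar u^{n-j},\bar u^n\Big)\ge|\bar u^n,\dots,\bar u^{n-q+1}|_G^2-|\bar u^{n-1},\dots,\bar u^{n-q}|_G^2-C\beta_n^2.
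\]
We test \eqref{eq:frame} with $u^n=Q_n\bar u^n$, sum over $n$, and insert \eqref{eq:R2}, \eqref{eq:sum1}, and \eqref{eq:sum2}. Since $\mu(1)>0$ and $\mathcal I\le Cm_J$, the result is
\[
\|u^J\|^2+zH_J^2\le C\Big(\mathcal I\,m_J+\big(\sigma^{q+1}+(\sigma+z)z\big)H_J^2+L\dt\,Z_J^2\Big).
\]
For small $c_2$, the term $(\sigma+z)zH_J^2$ is absorbed. The term $\sigma^{q+1}H_J^2$ is absorbed if $\sigma^{q+1}\le c_2z$, and otherwise it is at most $C\kappa Z_J^2$. What remains on the right-hand side is nondecreasing in $J$. Taking the maximum over the time levels up to $J$ and applying Young's inequality leads to
\[
m_J^2+zH_J^2\le C\mathcal I^2+C(L\dt+\kappa)\sum_{n=0}^J\|u^n\|^2.
\]
We may assume that $C(L\dt+\kappa)\le1/2$. The discrete Gronwall lemma concludes the proof, because $zh^2=\nu\dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
{\em Reduction to $f=0$.} The contribution of $f^m$ to the solution vanishes before the level $m$, has $\tn\cdot$-norm at most $C\dt\|f^m\|$ at this level by \eqref{eq:crude}, and solves the homogeneous scheme afterwards. All assumptions are invariant under shifts in time, so by superposition it suffices to consider $f=0$. Moreover, \eqref{eq:crude} bounds $\tn{u_h^n}$, $q\le n<2q$, by the $L^2(\Omega)$ norms of the starting values. Hence it does not matter that Proposition~\ref{prop:visc} measures the starting values in the norm $\tn\cdot$.

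{\em Proof of (a).} Take $v=u_h^n$ in \eqref{eq:lg} and apply Lemma~\ref{lem:G} to the pair $(\delta,1)$. The $G$-norms telescope because $S_{n,1}$ is unitary.

{\em Proof of (b).} Let $\sigma_*=(c_1c_2)^{1/2}c_2$ and $c_0=\min\{c_2,c_1\sigma_*^{q-1}\}$. If $\min\{1,\sigma\}^2\le c_1z$, then Proposition~\ref{prop:visc} applies. Suppose that $\min\{1,\sigma\}^2>c_1z$. If $\sigma\le\sigma_*$, then $\sigma,z\le c_2$, and Proposition~\ref{prop:small} applies. If $\sigma>\sigma_*$, then $\Theta>\sigma_*^{q-1}c_1z\ge c_0z$, so that $\kappa=\Theta\ge\sigma_*^{q+1}$. In this last case, \eqref{eq:stab} follows by iterating \eqref{eq:crude}.
\end{proof}

\subsection{The error bound}

We denote the material derivative by $\mathrm D_t=\partial_t+b\cdot\nabla$.

\begin{theorem}[Error bound independent of the viscosity]\label{thm:error}
Consider BDF-$q$, $1\le q\le6$, with $\dt\le1$. If $q\ge3$, assume that $L\dt\le c_0$ and that \eqref{eq:cond} holds. Let the solution of \eqref{eq:pde} satisfy
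\[
u\in L^\infty(0,T;H^{k+1}(\Omega)),\qquad u_t\in L^\infty(0,T;H^k(\Omega)),\qquad\mathrm D_t^{q+1}u\in L^\infty(0,T;L^2(\Omega)).
\]
Then
\begin{equation}\label{eq:error}
\max_{t_n\le T}\|u(t_n)-u_h^n\|\le C_u\Big((\dt)^q+\min\Big\{h^k,\frac{h^{k+1}}{\dt}\Big\}+\sum_{j=0}^{q-1}\|u(t_j)-u_h^j\|\Big),
\end{equation}
where $C_u$ depends on these three norms of $u$, on $T$, $B$, $L$, and $C_0$, but not explicitly on $\nu$.
\end{theorem}

\begin{proof}
Let $R_h$ be the Ritz projection that preserves the mean value, and let $\varrho=u-R_hu$. By \eqref{eq:interp} and duality, $\|\varrho\|+h\|\nabla\varrho\|\le Ch^{k+1}|u|_{k+1}$ and $\|\varrho_t\|\le Ch^k|u_t|_k$. The difference $u_h^n-R_hu(t_n)$ solves \eqref{eq:lg} with the right-hand side
\[
\Big(\mathrm D_tu(t_n)-\frac1{\dt}\sum_j\delta_jS_{n,j}u(t_{n-j})\Big)+\frac1{\dt}\sum_j\delta_jS_{n,j}\varrho(t_{n-j}).
\]
Taylor expansion along the characteristics bounds the norm of the first term by $C(\dt)^q\sup_t\|\mathrm D_t^{q+1}u\|$. The norm of the second term is at most $C\sup_t\|\varrho\|/\dt$. Since $\sum_j\delta_j=0$, it is also at most $C\sup_t(\|\varrho_t\|+B\|\nabla\varrho\|)$. For $q\ge3$, condition \eqref{eq:cond} gives $\kappa n\le C_0t_n$. Theorem~\ref{thm:stab} and the triangle inequality yield \eqref{eq:error}.
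\end{proof}

\begin{remark}\label{rem:peclet}
In terms of the mesh P\'eclet number $\mathrm{Pe}=Bh/\nu=\sigma/z$, the condition $\Theta\le c_0z$ holds if and only if
\[
\sigma\le(c_0/\mathrm{Pe})^{1/q}\qquad\text{or}\qquad\sigma\ge\mathrm{Pe}/c_0.
\]
It holds for every time step if $\mathrm{Pe}\le c_0$. For large P\'eclet numbers it excludes a window of Courant numbers around one. For $\nu=0$, condition \eqref{eq:cond} is the restriction $\dt\le C_0^{1/q}(h/B)^{1+1/q}$, which is stronger than a CFL condition. If the velocity is constant, then $L=0$, and for $\Theta\le c_0z$ the bound \eqref{eq:stab} is uniform in time.
\end{remark}

\section{Instability. Necessity of the conditions}\label{sec:nec}

In this section $b=Be_1$ is constant and $f=0$. Solutions are allowed to be complex valued; their real and imaginary parts are real solutions.

\subsection{The order barrier}

\begin{theorem}[Instability of formulas that are not $A$-stable]\label{thm:barrier}
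Let $d\ge1$ and $k\ge1$, and let $\delta$ be a backward difference formula that is not $A$-stable. Then there are an integer $N\ge3$, a constant $c>0$, and meshes $\mathcal T_h$, $1/h\in N\N$, with $C_{\mathcal T}$ depending only on $d$, such that the following holds for the starting values $u_h^j=P_hu(t_j)$, $0\le j<q$.
\begin{enumerate}
\item[(a)] If $\sigma\in\{1,N+1,2N+1,\dots\}$ and $z\le c$, then there is a Fourier mode $u_0$ for which
\[
\max_{j\le n}\|u_h^j\|\ge c\,\ee^{cn}\|u_0\|,\qquad n\ge q.
\]
\item[(b)] Let $T>0$, $\dt=h/B$, and $\nu=\nu(h)\in[0,cBh]$. Then there is a real-analytic function $u_0$, independent of $h$, such that $\sup_h\max_{t_n\le T}\|u_h^n\|=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Construction of the mesh.} Choose $\theta\in(0,\pi)$, a multiple of $2\pi/N$ for some $N\ge3$, with
\begin{equation}\label{eq:theta}
\re\delta(\ee^{\ii\theta})<0.
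\end{equation}
The mesh will have period $Nh$ in each coordinate, and we consider solutions with this period. After scaling to $h=1$, they live on the torus $\hat\Omega=\R^d/(N\Z)^d$.

Let $V$ be the space of continuous elements of degree $k$ on the Kuhn triangulation of the unit cubes of $\hat\Omega$, and let $P$ be the $L^2$ projection onto $V$. Let $\psi_n$ be the piecewise linear function of $x_1$ that interpolates $\cos(\theta(x_1+n))$ at the integers. For $0<\varepsilon\le1/4$, set
\[
\Phi_n(x)=x+\varepsilon\psi_n(x)e_1,\qquad V_n=\{v\circ\Phi_n^{-1}:v\in V\}.
\]
The map $\Phi_n$ is a homeomorphism that is affine on each simplex. We take for $\mathcal T_h$ the image of the Kuhn triangulation under $\Phi_0$, so that the finite element space is $V_0$.

{\em Lagrangian coordinates.} Let $y^n(x)=u_h^n(x+ne_1)$. The space $V$ is invariant under integer translations, and $\Phi_0(x+ne_1)=\Phi_n(x)+ne_1$. Hence the translation by $ne_1$ maps $V_0$ onto $V_n$. Since $\sigma\equiv1$ modulo $N$, the scheme \eqref{eq:lg} becomes
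\begin{equation}\label{eq:moving}
y^n\in V_n,\qquad\sum_{j=0}^q\delta_j(y^{n-j},v)+z(\nabla y^n,\nabla v)=0\qquad\forall\,v\in V_n.
\end{equation}
This recursion has period $N$ in $n$. It does not depend on $h$ or $\sigma$ except through $z$.

Functions $v\in V$ are Lipschitz continuous, so dominated convergence gives $v\circ\Phi_n^{-1}=v-\varepsilon\psi_n\partial_1v+o(\varepsilon)$ in $L^2(\hat\Omega)$. For small $\varepsilon$, the space $V_n$ is therefore a graph over $V$,
\[
V_n=\{v+\varepsilon E_n^\varepsilon v:v\in V\},\qquad E_n^\varepsilon:V\to V^\perp,\qquad\lim_{\varepsilon\to0}E_n^\varepsilon=E_n=-(I-P)\psi_n\partial_1.
\]
Write $y^n=v^n+\varepsilon E_n^\varepsilon v^n$. For $z=0$, \eqref{eq:moving} is equivalent to
\begin{equation}\label{eq:graph}
\sum_{j=0}^q\delta_jv^{n-j}=-\varepsilon^2\sum_{j=0}^q\delta_j(E_n^\varepsilon)^*E_{n-j}^\varepsilon v^{n-j}.
\end{equation}

{\em An unstable eigenvalue of the period map.} Let $\mathcal M_\varepsilon$ be the linear map on $V^q$ that advances $(v^{q-1},\dots,v^0)$ by $N$ steps of \eqref{eq:graph}. Then $\mathcal M_\varepsilon=\mathcal M_0+\varepsilon^2\mathcal M'+o(\varepsilon^2)$. By strong zero-stability, $\mathcal M_0$ has the semisimple eigenvalue $1$, and its other eigenvalues lie in the open unit disc. The eigenspace consists of the constant sequences, and we identify it with $V$. The spectral projection $\Pi$ onto it is given by $\sum_j\gamma_jv^{q-1-j}$.

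The left-hand side of \eqref{eq:graph} is the increment of $\sum_j\gamma_jv^{n-j}$ in one step. Consequently,
\[
\Pi\mathcal M'\Pi=\mathcal K=-\sum_{n=1}^N\sum_{j=0}^q\delta_jE_n^*E_{n-j}.
\]
By first order perturbation theory for a semisimple eigenvalue \cite[Chapter II, \S5]{Kato}, the eigenvalues of $\mathcal M_\varepsilon$ near $1$ are $1+\varepsilon^2\lambda+o(\varepsilon^2)$, where $\lambda$ runs through the eigenvalues of $\mathcal K$.

By the addition theorem, $E_n=\cos(n\theta)E_0+\sin(n\theta)E'$ with an operator $E'$ independent of $n$. Since $\sum_{n=1}^N\ee^{2\ii n\theta}=0$, we find
\[
\tr\mathcal K=-\frac N2\,\re\delta(\ee^{\ii\theta})\,\big(\tr E_0^*E_0+\tr E'^*E'\big).
\]
The operator $E_0$ is not zero. Indeed, if $v$ is the hat function of the variable $x_1$ centered at $0$, then $\psi_0\partial_1v$ jumps across $x_1=0$ and does not belong to $V$. Thus \eqref{eq:theta} gives $\tr\mathcal K>0$, and $\mathcal K$ has an eigenvalue with positive real part. Hence $\mathcal M_\varepsilon$ has an eigenvalue of modulus greater than one for all small $\varepsilon$.

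{\em Excitation by the starting values.} For $z=0$, the starting value $y^j$ is the $L^2$ projection of $u_0$ onto $V_j$. If $u_0\in V$, this means $v^j=(I+\varepsilon^2(E_j^\varepsilon)^*E_j^\varepsilon)^{-1}u_0=u_0+O(\varepsilon^2)$. The spectral projection $\Pi_\varepsilon$ that belongs to the eigenvalues near $1$ tends to $\Pi$. For small $\varepsilon$, it therefore maps these starting vectors onto its whole range.

We fix such an $\varepsilon$. We also fix $r>1$, smaller than the spectral radius of $\mathcal M_\varepsilon$ and different from the moduli of its eigenvalues. Let $\Pi^+$ be the spectral projection for the eigenvalues of modulus greater than $r$. We have shown that $\Pi^+$ does not annihilate the starting vectors of all $u_0\in L^2(\hat\Omega)$. By density, there is a mode $u_0=\ee^{2\pi\ii m\cdot x/N}$ whose starting vector $Y$ satisfies $\Pi^+Y\ne0$.

The period map $\mathcal M(z)$ of \eqref{eq:moving} and the starting vector $Y(z)$ of this mode depend continuously on $z\ge0$. So does $\Pi^+(z)$ for small $z$. The Cauchy integral formula bounds the inverse of $\mathcal M(z)^l$ on the range of $\Pi^+(z)$ by $Cr^{-l}$, uniformly for small $z$. It follows that $\|\mathcal M(z)^lY(z)\|\ge cr^l$ for all $l\ge0$ and $z\le c$. This proves (a).

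{\em Divergence for a fixed initial datum.} In (b) we have $\sigma=1$ and $z\le c$. Let $\mathcal A$ be the Banach space of functions on $\Omega$ whose Fourier coefficients satisfy $\sum_{l\in\Z^d}|\hat u_l|\ee^{a|l|}<\infty$, with $a>0$. In the original variables, the mode from (a) has the norm $\ee^{a|m|/(Nh)}$ in $\mathcal A$, and its numerical solution reaches the size $c\,\ee^{cBT/h}$ on $[0,T]$. For small $a$, the continuous seminorms $u_0\mapsto\max_{t_n\le T}\|u_h^n\|$ are thus not uniformly bounded on $\mathcal A$. By the uniform boundedness principle they are unbounded at some $u_0\in\mathcal A$, and then also at its real or imaginary part.
\end{proof}

\begin{remark}
The meshes in Theorem~\ref{thm:barrier} can be chosen arbitrarily close to uniform. By continuity of the eigenvalues, the instability persists for Courant numbers near the stated ones.

Equation \eqref{eq:moving} is also the multistep Galerkin method for the heat equation on changing meshes in the sense of Dupont \cite{Dup}, with the old approximations entering through their exact inner products with the new test functions. For every formula that is not $A$-stable, the proof shows that an arbitrarily small oscillation of the nodes makes this method unstable when $\nu\dt/h^2$ is small enough.
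\end{remark}

\subsection{Uniform meshes and small Courant numbers}

\begin{theorem}[Sharpness of the exponent $q+1$]\label{thm:small}
Let $d=1$, and let the mesh be uniform with cells of length $h$, $1/h\in4\N$. Consider BDF-$q$ with $k=1$ and $q\in\{3,4,5\}$, or with $k=2$ and $q\in\{4,5,6\}$. There is $c>0$ such that, for $\sigma\le c$ and $z\le c\sigma^{q+1}$, the scheme \eqref{eq:lg} has a nonzero solution $u_h^n=\lambda^nu_h^0$ with $|\lambda|\ge1+c\sigma^{q+1}$.
\end{theorem}

\begin{proof}
{\em Expansion of the amplification factor.} Scale to $h=1$. For $\xi\in\{\pi/2,\pi\}$, the finite element functions with $v(x+1)=\ee^{\ii\xi}v(x)$ form a space $V(\xi)$ of dimension $k$. It is invariant under $A_h$ and under $M(t)v=P_hv(\cdot-t)$. On $[0,1]$, the operator $M(t)$ is a polynomial in $t$, and $D=-M'(0)$ is skew-adjoint. Let $\ii\omega$ be a simple eigenvalue of $D$ on $V(\xi)$, with normalized eigenvector $v$.

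Put $\Psi(t)=\ee^{\Lambda t}M(t)$. The sequence $\ee^{-\sigma\Lambda n}p$, $p\in V(\xi)$, solves \eqref{eq:lg} if and only if $p$ lies in the kernel of
\[
\frac1\sigma\sum_j\delta_j\Psi(j\sigma)+\frac z\sigma A_h=D-\Lambda+\frac{(-\sigma)^q}{q+1}\Psi^{(q+1)}(0)+O\Big(\sigma^{q+1}+\frac z\sigma\Big).
\]
Here we have used \eqref{eq:order}, and the expansion is uniform for $\Lambda$ in bounded sets. By the implicit function theorem, the kernel is nontrivial for some
\[
\Lambda=\ii\omega+\frac{(-\sigma)^q}{q+1}\varphi^{(q+1)}(0)+O\Big(\sigma^{q+1}+\frac z\sigma\Big),\qquad\varphi(t)=\ee^{\ii\omega t}(M(t)v,v).
\]
Writing $\re\varphi(t)=\sum_ma_mt^m$ and $\lambda=\ee^{-\sigma\Lambda}$, we obtain
\begin{equation}\label{eq:growth}
\log|\lambda|=(-1)^{q+1}q!\,a_{q+1}\,\sigma^{q+1}+O(\sigma^{q+2}+z).
\end{equation}
It remains to find a mode with $(-1)^{q+1}a_{q+1}>0$.

{\em Linear elements.} Take $\xi=\pi/2$. If $\mathcal B$ is the centered cubic B-spline, then $(M(t)v,v)$ is proportional to $\sum_l\mathcal B(t-l)\ee^{-\ii l\xi}$. On $[0,1]$ this gives
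\[
(M(t)v,v)=1-\tfrac32t^2+\tfrac12t^3-\ii\big(\tfrac32t-\tfrac12t^3\big),\qquad\omega=\tfrac32.
\]
Hence $\re\varphi=(1-\frac32t^2+\frac12t^3)\cos\omega t+(\frac32t-\frac12t^3)\sin\omega t$, and
\[
a_4=\frac{39}{128},\qquad a_5=-\frac9{16},\qquad a_6=\frac{45}{1024}.
\]

{\em Quadratic elements.} Take $\xi=\pi$. An orthogonal basis of $V(\pi)$ consists of the antiperiodic extensions $v_1$ and $v_2$ of $1-2x$ and $x(1-x)$ from $[0,1]$. We have $v_2'=v_1$ and $\|v_1\|^2=10\|v_2\|^2$. In the normalized basis, the diagonal entries of $M(t)$ are
\[
m_1(t)=1-6t^2+4t^3,\qquad m_2(t)=1-5t^2+5t^4-2t^5,
\]
and the off-diagonal entries are $\pm m_2'(t)/\sqrt{10}$. The eigenvalues of $D$ are $\pm\ii\omega$ with $\omega=\sqrt{10}$, and
\[
\re\varphi=\big(1-\tfrac{11}2t^2+2t^3+\tfrac52t^4-t^5\big)\cos\omega t+\sqrt{10}\,\big(t-2t^3+t^4\big)\sin\omega t.
\]
This yields
\[
a_5=-1,\qquad a_6=\frac{175}{36},\qquad a_7=-\frac{10}3.
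\]
In all six cases the leading coefficient in \eqref{eq:growth} is positive.
\end{proof}

\begin{remark}
In Theorems~\ref{thm:barrier}(a) and~\ref{thm:small}, the solution grows on $[0,T]$ at least like $\exp(c\,\Theta T/\dt)$ whenever $z\le c\,\Theta$. This matches the upper bound \eqref{eq:stab}. Up to a bounded factor, the two theorems cover every Courant number. In these examples the stability constant is unbounded along every sequence of parameters with $\Theta/(z+\dt)\to\infty$. In this sense \eqref{eq:cond} is sharp for each $q\in\{3,4,5,6\}$. We do not claim that the method is unstable on every mesh and for every degree when \eqref{eq:cond} fails.
\end{remark}

\begin{remark}
The instability can be strong in the simplest setting. Take $k=1$, a uniform mesh, $\nu=0$, $\sigma=1/2$, and $\xi=\pi$. The values $(M(j/2)v,v)$, $j=0,1,2,\dots$, are $1,0,-1,0,1,\dots$, so that $\zeta^{-n}v$ is a solution if
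\[
\delta_0-\delta_2\zeta^2+\delta_4\zeta^4-\delta_6\zeta^6=0,
\]
with $\delta_j=0$ for $j>q$. For $q=4,5,6$, the left-hand side is positive at $\zeta=0$ and takes the values $-2/3$, $-22/15$, and $-22/15$ at $\zeta=1$. It therefore has a root in $(0,1)$. For BDF-4 the root satisfies $\zeta^2=6-\sqrt{83/3}$, and the mode grows by about $16\%$ per step.
\end{remark}

\section{Appendix}

{\bf Proof of Lemma~\ref{lem:poly}.} We lift the mesh to $\R^d$. Let $F$ and $F'$ be closed faces of any dimension that have no common vertex. The sum of the hat functions of the vertices of $F$ equals one on $F$, vanishes on $F'$, and has a Lipschitz constant of at most $C/h$. Hence the distance between $F$ and $F'$ is at least $c_*h$ for some $c_*\in(0,1]$.

Let $e\ne0$, the case $e=0$ being trivial. For a simplex $K'$ of the mesh, consider the polytope
\[
\mathcal P=\{(x,t)\in\R^{d+1}:x\in K,\ x-te\in K'\}.
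\]
We claim that $\mathcal P$ has no vertex with $0<t<t_*$. Let $(x,t)\in\mathcal P$ with $t$ in this interval. Let $F$ and $F'$ be the faces of $K$ and $K'$ that contain $x$ and $x-te$, respectively, in their relative interiors. Since $|te|<c_*h$, these faces have a common vertex $a$. For all $s$ near $1$, we have $a+s(x-a)\in F$ and $a+s(x-te-a)\in F'$, which means that $(a+s(x-a),st)\in\mathcal P$. Thus $(x,t)$ is an interior point of a segment in $\mathcal P$, and the claim follows.

Consequently, the sections $K\cap(K'+te)$ of $\mathcal P$, $0<t<t_*$, have the same combinatorial type, and their vertices are affine functions of $t$. If they have positive measure, their barycentric subdivisions consist of simplices whose vertices are affine in $t$ and whose volumes are polynomials in $t$ of degree at most $d$. On these simplices, $v(x-te)w(x)$ is a polynomial in $(x,t)$ of degree at most $2k$. Mapping to the reference simplex shows that its integral is a polynomial in $t$ of degree at most $2k+d$. Summation over the finitely many $K'$ that contribute proves the lemma on $(0,t_*)$. The end points follow by continuity. \hfill$\Box$

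\end{document}
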